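\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ha}{\mathcal H}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{The periodic Wulff problem in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp isoperimetric inequality in three-dimensional flat tori, valid for every surface tension and every volume. It involves three invariants of the Wulff shape: its lattice width, the least area of its lattice projections, and its volume. The extremal Wulff shapes are octahedra. We deduce explicit ranges of volumes in which droplets and lamellae are global minimizers, and these ranges cannot be enlarged. Outside them the planar picture fails: there are smooth symmetric surface tensions whose minimizers are bounded by singly, doubly and triply periodic surfaces of genus one, two and three. Nevertheless the best among a droplet, a tube and a lamella is always within a factor $1.39$ of the minimum. For a symmetric surface tension, the minimum at half volume lies between $3/4$ and $1$ times the lattice width, and both values occur.
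\end{abstract}

\maketitle

\section{Introduction}

In the square torus $\T^2$, a set of least perimeter for its area is a disk, a strip, or the complement of a disk \cite{HHM99}. Bonacini and Fiorini \cite{BF26} have recently shown that the analogous three shapes solve the problem for an arbitrary surface tension, with transitions governed by the area and the lattice width of the Wulff shape.

In $\T^3=\R^3/\Z^3$ the corresponding list for the Euclidean perimeter consists of balls, round tubes, lamellae and their complements. Its completeness was a long-standing conjecture \cite{HPRR04,Ros05}. After partial results, among them \cite{Had72,AFM13,Mil24}, proofs have appeared in the preprints \cite{OAI26,DLL26}. These complete solutions concern the Euclidean perimeter on rectangular tori.

\medskip
Here we study the three-dimensional \emph{periodic Wulff problem}
\begin{equation}\label{eq:problem}
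I_K(M)\coloneqq\min\bigl\{P^\phi(E):E\subset\T^3,\ |E|=M\bigr\},\qquad M\in(0,1),
\end{equation}
where $P^\phi(E)=\int_{\partial^*E}\phi(\nu_E)\,d\Ha^2$ and $\phi$ is an arbitrary surface tension with Wulff shape $K$. We assume neither symmetry nor regularity. The problem differs from the planar one in two ways:
\begin{enumerate}
\item droplets, tubes and lamellae are no longer enough, even for smooth symmetric surface tensions (Theorem~\ref{thm:genus});
\item the profile $I_K$ is no longer determined by the volumes of the lattice projections of $K$ (Remark~\ref{rem:ball}).
\end{enumerate}
It is therefore natural to ask for the best bound on $I_K$ that these volumes allow. We find this bound for all $M$.

Let $K_e$ denote the orthogonal projection of $K$ onto $e^\perp$, and put
\begin{equation}\label{eq:inv}
A_1\coloneqq\min_{z\in\Z^3\setminus\{0\}}\bigl(\phi(z)+\phi(-z)\bigr),\qquad
A_2\coloneqq2\min_{e\in\Z^3\setminus\{0\}}|e|\,\Ha^2(K_e),\qquad
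A_3\coloneqq6|K|.
\end{equation}
Thus $A_1$ is the lattice width of $K$. The best among a droplet, a tube and a lamella of volume $M\le\frac12$ costs at most
\[
C_K(M)\coloneqq\min\Bigl\{\bigl(\tfrac92A_3\bigr)^{1/3}M^{2/3},\ (2A_2M)^{1/2},\ A_1\Bigr\}.
\]
For $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with $0<\lambda_1\le\lambda_2\le\lambda_3$, consider the octahedron $O_\lambda\coloneqq\conv\{\pm\frac12\lambda_ie_i\}$ and the functions
\[
F_\lambda(r)\coloneqq\Bigl|\Bigl\{x\in[0,1]^3:\frac{x_1}{\lambda_1}+\frac{x_2}{\lambda_2}+\frac{x_3}{\lambda_3}\le r\Bigr\}\Bigr|,\qquad I_\lambda\coloneqq F_\lambda'\circ F_\lambda^{-1}.
\]
The function $F_\lambda$ is an explicit cubic spline, see \eqref{eq:spline}. We write $\pi$ for the projection onto the torus. Our main result is the following comparison theorem.

\begin{thm}\label{thm:main}
Let $\phi$ be a surface tension on $\R^3$ with Wulff shape $K$, and let $0<\lambda_1\le\lambda_2\le\lambda_3$ satisfy
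\begin{equation}\label{eq:hyp}
\lambda_1\le A_1,\qquad\lambda_1\lambda_2\le A_2,\qquad\lambda_1\lambda_2\lambda_3\le A_3.
\end{equation}
Then
\begin{equation}\label{eq:main}
I_K(M)\ge I_\lambda(M)\qquad\text{for every }M\in(0,1).
\end{equation}
For $K=O_\lambda$, equality holds in \eqref{eq:hyp} and, for every $M$, in \eqref{eq:main}. In that case the sets $\pi(rO_\lambda)$ are minimizers.
\end{thm}

The theorem holds in every flat three-torus (Theorem~\ref{thm:lattice}). Its planar analogue is contained in \cite{BF26}, and in the plane the inequality is an identity for every $K$ (Remark~\ref{rem:dim}).

There is a canonical choice $\lambda=\lambda(K)$: the numbers $\log\lambda_i$ are the slopes of the greatest convex minorant of $k\mapsto\log A_k$ on $\{0,1,2,3\}$, where $A_0=1$. Explicitly,
\[
\lambda_1=\min\{A_1,A_2^{1/2},A_3^{1/3}\},\qquad
\lambda_3=\max\Bigl\{\frac{A_3}{A_2},\Bigl(\frac{A_3}{A_1}\Bigr)^{1/2},A_3^{1/3}\Bigr\},\qquad
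\lambda_2=\frac{A_3}{\lambda_1\lambda_3}.
\]
With this choice we define
\[
\alpha(K)\coloneqq\frac{|K|}{\lambda_3^3},\qquad\beta(K)\coloneqq\frac12\Bigl(\frac{\lambda_1}{\lambda_2}+\frac{\lambda_1}{\lambda_3}\Bigr).
\]

\begin{thm}\label{thm:phases}
Let $\phi$ be a surface tension on $\R^3$ with Wulff shape $K$.
\begin{enumerate}
\item If $M\le\alpha(K)$, the droplet $(M/|K|)^{1/3}K$ embeds in $\T^3$ up to a null set and solves \eqref{eq:problem}. The complement of its reflection solves \eqref{eq:problem} with volume $1-M$.
\item If $\beta(K)\le M\le1-\beta(K)$, every lamella of volume $M$ whose normal realizes $A_1$ solves \eqref{eq:problem}.
\item For every $M\le\frac12$,
\[
\tfrac12\sqrt[3]{3}\;C_K(M)\le I_K(M)\le C_K(M).
\]
\end{enumerate}
If $\phi$ is smooth and uniformly elliptic, then in the interior of the ranges in \textup{(i)} and \textup{(ii)} there are no other minimizers, up to translations and null sets. For $K=O_\lambda$, one has $I_K(M)<C_K(M)$ at every $M\le\frac12$ outside these ranges.
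\end{thm}

The range in (ii) is empty if $\beta(K)>\frac12$. The constant $\frac12\sqrt[3]3=0.721\ldots$ in (iii) cannot be raised above $\frac34$. For symmetric surface tensions the lattice width alone gives a sharp bound.

\begin{cor}\label{cor:sym}
If $K=-K$, then $I_K\ge A_1I_{(1,1,1)}$, with equality for $\phi(\xi)=\max_i|\xi_i|$. In particular
\[
\tfrac34A_1\le I_K(\tfrac12)\le A_1,
\]
and both bounds are attained.
\end{cor}

Our last result concerns the intermediate volumes. If $E$ has smooth connected boundary, its \emph{rank} is the rank of the image of $H_1(\partial E;\Z)$ in $H_1(\T^3;\Z)$. It counts the independent periods of a connected component of $\pi^{-1}(\partial E)$.

\begin{thm}\label{thm:genus}
Let $\lambda_1<\lambda_2<\lambda_3$ satisfy $\lambda_1^{-1}<\lambda_2^{-1}+\lambda_3^{-1}$, and put
\[
M_1\coloneqq F_\lambda(\lambda_3^{-1}),\quad M_2\coloneqq F_\lambda(\lambda_2^{-1}),\quad M_3\coloneqq F_\lambda(\lambda_1^{-1}),\quad M_4\coloneqq\tfrac12.
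\]
Let $g\in\{1,2,3\}$ and let $\mathcal J\subset(M_g,M_{g+1})$ be a nondegenerate compact interval. There is $\delta>0$ such that the following holds whenever $\phi$ is smooth and uniformly elliptic and $O_\lambda\subset K\subset(1+\delta)O_\lambda$.
\begin{enumerate}
\item For every $M\in\mathcal J$ we have $I_K(M)<C_K(M)$, and every minimizer has connected boundary and rank at least $g$.
\item For some $M\in\mathcal J$, every minimizer has rank $g$ and its boundary has genus $g$.
\end{enumerate}
\end{thm}

Hence a single smooth symmetric surface tension can have, at increasing volumes, global minimizers with the topology of a sphere, an unduloid, a doubly periodic Lawson surface and a Schwarz $P$ surface. We do not classify the minimizers for a general $K$ outside the ranges of Theorem~\ref{thm:phases}, and our method does not reach dimension four.

The proof of Theorem~\ref{thm:main} starts from a differential inequality for the profile. It goes back to Bavard and Pansu \cite{BP86}. For the Euclidean perimeter in three dimensions it was combined with the Euler characteristic in \cite{HPRR04}, and again in \cite{Mil24,DLL26}. We use its version for anisotropic parallel surfaces, compare \cite{Pal98}. The volume enclosed by these surfaces is a cubic polynomial with third derivative $A_3\chi$, where $\chi$ is half the Euler characteristic. Our observation is that $F_\lambda'''$ takes only the values $\lambda_1\lambda_2\lambda_3\cdot\{1,0,-1,-2\}$, so that a maximum principle excludes violations of \eqref{eq:main} by minimizers of genus at least three. A minimizer of lower genus lifts to a larger torus, whose model has a larger third derivative, and the argument can be repeated there. This descent ends with the planar theorem of \cite{BF26} and the Wulff inequality in $\R^3$.

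The link between genus and periodicity is classical, see \cite{Ros07}. For $K=O_\lambda$, the minimality of $\pi(rO_\lambda)$ is a continuous form of the vertex-isoperimetric inequalities in grids and discrete tori, see \cite{BL90,BL91}. What is new is that this example is extremal among all Wulff shapes. Volumes of lattice projections were used by Kannan and Lov\'asz \cite{KL88}, and $\lambda(K)$ is modeled on the canonical polygon of a lattice \cite{Gra84}.

\subsection*{Structure of the paper}
Section~\ref{sec:prel} introduces the model profiles and the classical competitors. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, first for uniformly elliptic surface tensions and then in general. Theorem~\ref{thm:phases} and Corollary~\ref{cor:sym} are proved in Section~\ref{sec:phases}, and Theorem~\ref{thm:genus} in Section~\ref{sec:genus}. Section~\ref{sec:rem} contains remarks and examples.

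\section{Preliminaries}\label{sec:prel}

\subsection{Surface tensions and lattices}
A \emph{surface tension} $\phi$ is the support function of a compact convex set $K$, its \emph{Wulff shape}, that contains the origin in its interior. It is \emph{smooth and uniformly elliptic} if it is $C^\infty$ away from the origin and $\nabla^2\phi(\nu)$ is positive definite on $\nu^\perp$ for every unit vector $\nu$. The Wulff inequality \cite[Chapter 20]{Mag12} states that
\begin{equation}\label{eq:wulff}
P^\phi(U)\ge3|K|^{1/3}|U|^{2/3}\qquad\text{for bounded }U\subset\R^3,
\end{equation}
with equality only for translated and dilated copies of $K$.

The proof requires tori $\T_\Lambda=\R^3/\Lambda$ for general lattices $\Lambda$. We write $d(\Lambda)$ for the volume of $\T_\Lambda$ and $I_{K,\Lambda}$ for its profile on $[0,d(\Lambda)]$. Minimizers exist and $I_{K,\Lambda}$ is lower semicontinuous, by compactness in $BV$. The set $E^*\coloneqq-(\T_\Lambda\setminus E)$ has the same anisotropic perimeter as $E$, so the profile is symmetric about $d(\Lambda)/2$. We extend \eqref{eq:inv} by
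\[
A_1\coloneqq\min_{\substack{e,e'\in\Lambda\\ e\times e'\ne0}}\bigl(\phi(e\times e')+\phi(e'\times e)\bigr),\qquad
A_2\coloneqq2\min_{e\in\Lambda\setminus\{0\}}|e|\,\Ha^2(K_e),\qquad A_3\coloneqq6|K|.
\]
Then $A_1$ is the least perimeter of a lamella, that is, of a region between two parallel flat tori. None of the $A_k$ decreases if $K$ is enlarged or $\Lambda$ is replaced by a sublattice.

We use the following consequence of \cite[Theorem 1.1]{BF26}. For a planar surface tension $\phi'$ with Wulff shape $K'$ there is $c>0$ such that, for every $N>0$,
\begin{equation}\label{eq:planar}
P^{\phi'}(E')\ge2\sqrt{|K'|\,|E'|}\qquad\text{if }E'\subset\R^2/N\Z^2\text{ and }|E'|\le cN^2.
\end{equation}

\subsection{The model profiles}
For $m>0$ and $a=(a_1,a_2,a_3)\in(0,\infty]^3$ let
\begin{equation}\label{eq:spline}
\begin{split}
F_{m,a}(r)&\coloneqq m\,\bigl|\{x:0\le x_i\le a_i,\ x_1+x_2+x_3\le r\}\bigr|\\
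&=\frac m6\sum_{S\subset\{1,2,3\}}(-1)^{\#S}\Bigl(r-\sum_{i\in S}a_i\Bigr)_+^3 .
\end{split}
\end{equation}
This $C^2$ function maps $(0,a_1+a_2+a_3)$ diffeomorphically onto $(0,ma_1a_2a_3)$. We set $I_{m,a}\coloneqq F_{m,a}'\circ F_{m,a}^{-1}$, extended by zero at the finite endpoints. If $a_i=1/\lambda_i$ and $m=\lambda_1\lambda_2\lambda_3$, then $F_{m,a}=F_\lambda$ and $I_{m,a}=I_\lambda$. Dropping indices, $I^2$ is locally $C^{1,1}$ in the open interval, and at $M=F(r)$
\begin{equation}\label{eq:modelode}
\bigl(\tfrac12I^2\bigr)'(M)=F''(r),\qquad\bigl(\tfrac12I^2\bigr)''(M)=\frac{F'''(r)}{I(M)}\quad\text{a.e.}
\end{equation}
If all the sides $a_i$ are finite, $I$ is symmetric about $\frac12ma_1a_2a_3$.

\begin{lem}\label{lem:model}
Let $M=F_{m,a}(r)\in(0,ma_1a_2a_3)$.
\begin{enumerate}
\item $I_{m,a}(M)$ does not decrease when a side is increased. It increases strictly when a side $a_i<r$ is replaced by $\infty$. If a side is infinite, $I_{m,a}$ is a nondecreasing function.
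\end{enumerate}
Suppose now that $a_1\ge a_2\ge a_3$.
\begin{enumerate}\setcounter{enumi}{1}
\item $I_{m,a}(M)^2<2ma_3M$. Moreover $I_{m,a}(M)\le ma_2a_3$, with equality exactly when $a_2+a_3\le r\le a_1$.
\item $F'''_{m,a}\ge-2m$. If $a_1\ge a_2+a_3$ then $F'''_{m,a}\ge-m$, and if $a_2=\infty$ then $F'''_{m,a}\ge0$.
\item If $a_1<\infty$, then
\[
I_{m,a}\bigl(\tfrac12ma_1a_2a_3\bigr)=m\Bigl(a_2a_3-\tfrac14(a_2+a_3-a_1)_+^2\Bigr)\ge\tfrac34ma_2a_3.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $G(s)$ be $m$ times the area of $\{0\le x_2\le a_2,\ 0\le x_3\le a_3,\ x_2+x_3\le s\}$, and let $\hat G(s)\coloneqq\int_{-\infty}^sG$. Then
\begin{equation}\label{eq:G}
F(r)=\hat G(r)-\hat G(r-a_1),\qquad F'(r)=G(r)-G(r-a_1).
\end{equation}
For (i) we may assume that the side in question is $a_1$. By the Brunn--Minkowski inequality $G$ is log-concave. Hence $\Theta\coloneqq G\circ\hat G^{-1}$, whose derivative is $G'/G$, is concave on $[0,\infty)$. Moreover $\Theta(t)$ is a multiple of $t^{2/3}$ for small $t$. By \eqref{eq:G},
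\[
I_{m,a}(M)=\Theta(M+t)-\Theta(t),\qquad t\coloneqq\hat G(r-a_1)=\hat G(r)-M.
\]
If $a_1$ grows with $M$ fixed, then $r$ and $t$ do not increase, so $I_{m,a}(M)$ does not decrease. For $a_1=\infty$ we get the nondecreasing function $\Theta(M)$. If $a_1<r$ then $t>0$, and $\Theta(M+t)-\Theta(t)<\Theta(M)$ because $\Theta'(0^+)=\infty$.

Since $0\le G'\le ma_3$, we have $F''\le ma_3$, strictly for small $r$. Now \eqref{eq:modelode} gives the first part of (ii), and the second part follows from \eqref{eq:G}.

By \eqref{eq:spline}, as $r$ crosses the partial sums of the $a_i$, the quotient $F'''/m$ takes the values
\begin{equation}\label{eq:values}
1,\quad0,\quad-1,\quad\sigma,\quad-1,\quad0,\quad1.
\end{equation}
The first three changes occur at $a_3$, $a_2$ and $\min\{a_1,a_2+a_3\}$, and the fourth at $\max\{a_1,a_2+a_3\}$. Here $\sigma=-2$ if $a_1<a_2+a_3$, and $\sigma=0$ if $a_1>a_2+a_3$. This proves (iii).

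For (iv), evaluate \eqref{eq:G} at $r=\frac12(a_1+a_2+a_3)$. The strip $\{r-a_1\le x_2+x_3\le r\}$ misses two corner triangles of the rectangle, with legs $\frac12(a_2+a_3-a_1)_+\le\frac12a_3$.
\end{proof}

For $a_1\ge a_2\ge a_3$ and $k\in\{0,1,2\}$, let $I^{(k)}$ be the profile obtained from $I_{m,a}$ by replacing $a_1,\dots,a_{3-k}$ with $\infty$. These functions are nondecreasing, and
\begin{equation}\label{eq:chain}
\bigl(\tfrac92m\bigr)^{1/3}M^{2/3}=I^{(0)}(M)\ge I^{(1)}(M)\ge I^{(2)}(M)\ge I_{m,a}(M).
\end{equation}

\subsection{The classical competitors}
A droplet or a tube of given volume need not embed in the torus, but its projection is at least as good.

\begin{lem}\label{lem:upper}
Let $\Lambda=\Z^3$ and $M\in(0,1)$. Choose $r$ such that $E_r\coloneqq\pi(rK)$ has volume $M$. Then
\[
P^\phi(E_r)\le\frac{3M}r\le3|K|^{1/3}M^{2/3},
\]
and the last inequality is strict unless $M=|rK|$. Moreover $I_K(M)\le C_K(M)$.
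\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the gauge of $K$. In each coset of $\Z^3$ select the point of least gauge, breaking ties lexicographically. The selected points form a fundamental domain $\mathcal V$. It is star-shaped, because
\[
\|\theta x-z\|-\|\theta x\|\ge\|x-z\|-\|x\|\qquad\text{for }\theta\in[0,1].
\]
Therefore $h(s)\coloneqq|E_s|=|sK\cap\mathcal V|$ is continuous, $h(s)\le s^3|K|$, and $h(s)/s^3$ is nonincreasing.

The $E_s$ are the sublevel sets of $u(x)\coloneqq\min_z\|x-z\|$, and $\phi(\nabla u)=1$ a.e. By the coarea formula and lower semicontinuity,
\begin{equation}\label{eq:coarea}
P^\phi(E_r)\le\liminf_{\varepsilon\downarrow0}\frac{h(r+\varepsilon)-h(r)}\varepsilon\le\frac{3M}r.
\end{equation}
The first assertions follow from $M\le r^3|K|$.

Now let $e$ realize $A_2$. It is primitive, so $\T^3$ fibers over a two-torus in $e^\perp$ with fibers of length $|e|$. The same argument in that torus, with Wulff shape $K_e$, gives a set of area $M/|e|$ and perimeter at most $2(\Ha^2(K_e)M/|e|)^{1/2}$. Its preimage has volume $M$ and perimeter at most $(2A_2M)^{1/2}$. Finally, a lamella gives $I_K(M)\le A_1$.
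\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove the following statement. For $\Lambda=\Z^3$ it is \eqref{eq:main}.

\begin{thm}\label{thm:lattice}
Let $\phi$ be a surface tension and $\Lambda\subset\R^3$ a lattice. Let $m>0$ and $a_1\ge a_2\ge a_3>0$ satisfy
\begin{equation}\label{eq:adm}
ma_1a_2a_3=d(\Lambda),\qquad ma_2a_3\le A_1,\qquad ma_3\le A_2,\qquad m\le A_3.
\end{equation}
Then $I_{K,\Lambda}\ge I_{m,a}$ on $[0,d(\Lambda)]$.
\end{thm}

Until Section~\ref{sec:general}, $\phi$ is smooth and uniformly elliptic. Every minimizer then agrees, up to a null set, with a closed set bounded by a smooth embedded surface. This is the regularity theory for almost minimizers of elliptic integrands, whose singular set is empty in dimension three; see \cite{SSA77,Bom82,DPM17}. For a set with smooth boundary we write $\chi(E)$ for half the Euler characteristic of $\partial E$. It is an integer, equal to $1-g$ if $\partial E$ is connected of genus $g$.

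\subsection{Parallel surfaces and a maximum principle}

\begin{lem}\label{lem:parallel}
Let $E\subset\T_\Lambda$ be a minimizer of volume $M\in(0,d(\Lambda))$.
\begin{enumerate}
\item There is a smooth positive function $J$ near $M$ such that
\[
J\ge I_{K,\Lambda},\qquad J(M)=I_{K,\Lambda}(M),\qquad\bigl(\tfrac12J^2\bigr)''=\frac{A_3\,\chi(E)}J.
\]
\item Suppose that $\partial E$ is disconnected, or that $J'(M)=0$ and $\chi(E)\ge0$. Then $E$ is a union of parallel lamellae. In particular $\chi(E)=0$ and $P^\phi(E)\ge A_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ be the outer normal. The endomorphism $\nabla^2\phi(\nu)\,d\nu$ of the tangent plane is the product of a positive definite and a symmetric operator. Its eigenvalues $\kappa_1,\kappa_2$ are therefore real, and both vanish only where $d\nu=0$. By the first variation formula, $\kappa_1+\kappa_2$ equals a constant $H$ on all of $\partial E$.

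Let $\Sigma_i$ be a component of $\partial E$, with energy $P_i\coloneqq\int_{\Sigma_i}\phi(\nu)$, and let $\chi_i$ be half its Euler characteristic. The Gauss map of $\Sigma_i$ has degree $\chi_i$, so
\begin{equation}\label{eq:GB}
\int_{\Sigma_i}\kappa_1\kappa_2\,\phi(\nu)\,d\Ha^2=\chi_i\int_{\mathbb S^2}\phi(\nu)\det\bigl(\nabla^2\phi(\nu)|_{\nu^\perp}\bigr)\,d\Ha^2=3|K|\chi_i.
\end{equation}
For small $|r|$, move $\Sigma_i$ by $x\mapsto x+r\nabla\phi(\nu(x))$. The differential maps the tangent plane to itself, so the normal is unchanged. The area element is multiplied by $(1+r\kappa_1)(1+r\kappa_2)$, and the normal velocity is $\nabla\phi(\nu)\cdot\nu=\phi(\nu)$. By \eqref{eq:GB}, the energy $P_i(r)$ of the new surface and the change of volume $V_i(r)$ satisfy
\begin{equation}\label{eq:steiner}
V_i'(r)=P_i(r)=P_i+HP_i\,r+\tfrac12A_3\chi_i\,r^2 .
\end{equation}

Move all components by the same $r$, and put $V\coloneqq M+\sum_iV_i$ and $J\coloneqq V'\circ V^{-1}$. The deformed sets are competitors, so $J\ge I_{K,\Lambda}$. Also $(\frac12J^2)''=V'''/J$ and $V'''=A_3\chi(E)$. This proves (i), and we note that $J'(M)=H$.

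For (ii), \eqref{eq:GB} and \eqref{eq:steiner} give
\[
P_i(r)-HV_i(r)=P_i-\tfrac12q_ir^2+O(r^3),\qquad q_i\coloneqq H^2P_i-A_3\chi_i=\int_{\Sigma_i}(\kappa_1^2+\kappa_2^2)\,\phi(\nu)\,d\Ha^2\ge0.
\]
Given two distinct components, move them by $r_1$ and $r_2=-(P_1/P_2)r_1+O(r_1^2)$, chosen to preserve the volume. The perimeter changes by $-\frac12(q_1r_1^2+q_2r_2^2)+O(r_1^3)$, so $q_1=q_2=0$ by minimality. If instead $H=0$ and $\chi(E)\ge0$, then $\sum_iq_i=-A_3\chi(E)\le0$. In both cases all $q_i$ vanish. Thus $\partial E$ consists of flat tori, which are parallel because they are disjoint.
\end{proof}

\begin{lem}\label{lem:max}
Let $\kappa\ge0$, $m\le A_3$ and $a\in(0,\infty]^3$, with $F'''_{m,a}\ge-\kappa m$. Let $0<V\le\min\{d(\Lambda),ma_1a_2a_3\}$. Assume that $I_{K,\Lambda}(V)\ge I_{m,a}(V)$, and that
\[
P^\phi(E)\ge I_{m,a}(|E|)\qquad\text{for every minimizer }E\text{ with }0<|E|<V\text{ and }\chi(E)>-\kappa.
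\]
Then $I_{K,\Lambda}\ge I_{m,a}$ on $[0,V]$.
\end{lem}

\begin{proof}
The function $D\coloneqq\frac12(I_{K,\Lambda}^2-I_{m,a}^2)$ is lower semicontinuous on $[0,V]$ and nonnegative at the endpoints. Suppose that its minimum is negative, and let $M\in(0,V)$ be the smallest minimum point. A minimizer $E$ of volume $M$ has $\chi(E)\le-\kappa$ by assumption.

Take $J$ from Lemma~\ref{lem:parallel} and put $\tilde D\coloneqq\frac12(J^2-I_{m,a}^2)$. Near $M$ we have $J<I_{m,a}$, and so by \eqref{eq:modelode}
\[
\tilde D''\le-\frac{\kappa A_3}J+\frac{\kappa m}{I_{m,a}}\le0\qquad\text{a.e.}
\]
Thus $\tilde D$ is concave near $M$. It has a local minimum there, since $\tilde D\ge D\ge D(M)=\tilde D(M)$. Hence $\tilde D$ is constant near $M$, and so is $D$. This contradicts the choice of $M$.
\end{proof}

\subsection{Sets of low rank}
A subgroup $\Gamma\subset\Lambda$ is \emph{primitive} if it is a direct summand.

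\begin{lem}\label{lem:lift}
Let $E\subset\T_\Lambda$ have smooth connected boundary $\Sigma$. The rank of $E$ is at most the genus of $\Sigma$. If the rank is at most $k\le2$, there are a primitive subgroup $\Gamma\subset\Lambda$ of rank $k$ and a compact domain $U\subset\R^3/\Gamma$ which projects bijectively onto the closure of $E$ or of $E^*$.
\end{lem}

\begin{proof}
By Poincar\'e--Lefschetz duality, the kernel of $H_1(\Sigma;\mathbb Q)\to H_1(\overline E;\mathbb Q)$ has half the dimension of $H_1(\Sigma;\mathbb Q)$. The map to $H_1(\T_\Lambda;\mathbb Q)$ factors through this one, which gives the first claim.

Choose a primitive $\Gamma$ of rank $k$ that contains the image of $H_1(\Sigma;\Z)$ in $H_1(\T_\Lambda;\Z)=\Lambda$. Then $\Sigma$ lifts homeomorphically to a surface $\tilde\Sigma$ in the noncompact manifold $X\coloneqq\R^3/\Gamma$. The map $H_2(X;\Z)\to H_2(\T_\Lambda;\Z)$ is injective and $\Sigma$ is a boundary, so $\tilde\Sigma$ is null-homologous. It therefore bounds a compact connected domain $U$, and $X\setminus U$ is connected and unbounded.

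Let $z\in\Lambda/\Gamma$ be nonzero. The surfaces $\tilde\Sigma$ and $\tilde\Sigma+z$ are disjoint. If $\tilde\Sigma+z$ were in the interior of $U$, then $X\setminus U$ would lie in the unbounded component of $X\setminus(\tilde\Sigma+z)$. Hence $U+z$ would be contained in the interior of $U$, which is impossible as the volumes agree. The same holds for $-z$. So the boundary of each of $U$ and $U+z$ lies outside the other, and the two domains are disjoint.

Thus $U$ projects injectively onto a domain bounded by $\Sigma$, which is the closure of $E$ or of its complement. In the second case replace $U$ by $-U$.
\end{proof}

\begin{prop}\label{prop:one}
Let $e\in\R^3\setminus\{0\}$, $m\le6|K|$ and $ma_3\le2|e|\,\Ha^2(K_e)$. Every compact domain $U\subset\R^3/\Z e$ with smooth boundary satisfies $P^\phi(U)\ge I_{m,(\infty,\infty,a_3)}(|U|)$.
\end{prop}

\begin{proof}
Write $\Psi\coloneqq I_{m,(\infty,\infty,a_3)}$, $\ell\coloneqq|e|$ and $k\coloneqq\Ha^2(K_e)$. By continuity in $a_3$ we may assume that $ma_3<2\ell k$. Use orthonormal coordinates $(y,t)\in e^\perp\times\R e$, and consider the tori
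\[
T_N\coloneqq(\R^2/N\Z^2)\times(\R/\ell\Z).
\]
We divide the proof into two steps.

\smallskip\noindent\emph{Step one}: for each large $V$, and for all $N$ large in terms of $V$, every $E\subset T_N$ of volume $V$ has $P^\phi(E)>\sqrt{2ma_3V}$.

Suppose that $P\coloneqq P^\phi(E)\le\sqrt{2ma_3V}$. Let $f(y)\in[0,1]$ be the fraction of the circle over $y$ that lies in $E$. Whenever $0<f(y)<1$, the restriction of $\mathbf 1_E$ to that circle has variation at least $2$. By slicing, $|\{0<f<1\}|\le C_1P$, where $C_1\coloneqq1/\min_{\mathbb S^2}\phi$. Since $\int f=V/\ell$, it follows that
\begin{equation}\label{eq:levels}
\bigl|\,|\{f>s\}|-V/\ell\,\bigr|\le C_1P\qquad\text{for all }s\in(0,1).
\end{equation}
The push-forward of the measure $-D\mathbf 1_E$ under $(y,t)\mapsto y$ is $(-\ell\,Df,0)$. The restriction $\phi'$ of $\phi$ to $e^\perp$ is the support function of $K_e$. By the convexity of $\phi$ and the coarea formula,
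\[
P\ge\ell\int\phi'(-Df)=\ell\int_0^1P^{\phi'}(\{f>s\})\,ds.
\]
For $N$ large, \eqref{eq:levels} allows us to apply \eqref{eq:planar} to every level set. We obtain
\[
2ma_3V\ge P^2\ge4\ell kV-4\ell^2kC_1\sqrt{2ma_3V}.
\]
Since $ma_3<2\ell k$, this is false for large $V$.

\smallskip\noindent\emph{Step two}: fix $V\ge|U|$ as in Step one. Take $N$ so large that Step one applies, $V\le\frac12|T_N|$, and $U$ projects injectively to $T_N$. We apply Lemma~\ref{lem:max} in $T_N$ with $\kappa=0$, as Lemma~\ref{lem:model}(iii) allows. The condition at $V$ holds by Step one and Lemma~\ref{lem:model}(ii).

A minimizer $E$ with $|E|<V$ and $\chi(E)>0$ is bounded by a sphere, by Lemma~\ref{lem:parallel}(ii). By Lemma~\ref{lem:lift}, $E$ or $E^*$ lifts to $\R^3$, and $|E^*|\ge|E|$. So \eqref{eq:wulff} and \eqref{eq:chain} give $P^\phi(E)\ge\Psi(|E|)$. Hence the profile of $T_N$ is at least $\Psi$ on $[0,V]$, and we apply this to the image of $U$.
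\end{proof}

\subsection{The uniformly elliptic case}

\begin{proof}[Proof of Theorem~\ref{thm:lattice} for $\phi$ smooth and uniformly elliptic]
Along the way we show, for $k=0,1,2$, that every $E\subset\T_\Lambda$ with smooth connected boundary and rank at most $k$ satisfies
\begin{equation}\label{eq:rank}
P^\phi(E)\ge I^{(k)}\bigl(\min\{|E|,|E^*|\}\bigr)\ge I_{m,a}(|E|).
\end{equation}
The second inequality is \eqref{eq:chain} combined with the symmetry of $I_{m,a}$. We divide the proof into four steps.

\smallskip\noindent\emph{Step one}: for $k=0$ and $k=1$, inequality \eqref{eq:rank} follows from Lemma~\ref{lem:lift} together with \eqref{eq:wulff} and Proposition~\ref{prop:one}, respectively. If $E$ is a minimizer with disconnected boundary, Lemmas~\ref{lem:parallel}(ii) and \ref{lem:model}(ii) give
\begin{equation}\label{eq:flat}
P^\phi(E)\ge A_1\ge ma_2a_3\ge I_{m,a}(|E|).
\end{equation}

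\smallskip\noindent\emph{Step two}: the theorem holds, for every lattice, when $a_1\ge a_2+a_3$. Indeed, by Lemma~\ref{lem:model}(iii) we can use Lemma~\ref{lem:max} with $\kappa=1$ and $V=d(\Lambda)$. A minimizer with $\chi(E)>-1$ has either disconnected boundary, or connected boundary of genus at most one and hence rank at most one. Both cases are covered by Step one.

\smallskip\noindent\emph{Step three}: we prove \eqref{eq:rank} for $k=2$, with no restriction on $a$. Take $\Gamma$ and $U$ from Lemma~\ref{lem:lift}, and write $\Lambda=\Gamma\oplus\Z e$. For an integer $N\ge2$ let $\Lambda_N\coloneqq\Gamma\oplus N\Z e$. Since $U$ projects injectively to $\T_\Lambda$, it projects injectively to $\T_{\Lambda_N}$.

Passing from $\Lambda$ to $\Lambda_N$ multiplies $d(\Lambda)$ by $N$ and decreases none of the $A_k$. Hence $m$ and $(Na_1,a_2,a_3)$ satisfy \eqref{eq:adm} for $\Lambda_N$. Moreover $Na_1\ge a_2+a_3$, so Step two gives
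\[
P^\phi(E)=P^\phi(U)\ge I_{m,(Na_1,a_2,a_3)}(|U|).
\]
For large $N$ the right-hand side equals $I^{(2)}(|U|)$, and $|U|\in\{|E|,|E^*|\}$.

\smallskip\noindent\emph{Step four}: for general $a$, apply Lemma~\ref{lem:max} with $\kappa=2$ and $V=d(\Lambda)$. A minimizer with $\chi(E)>-2$ has either disconnected boundary, or connected boundary of genus at most two and hence rank at most two. These cases are covered by \eqref{eq:flat} and Step three.
\end{proof}

\subsection{The general case}\label{sec:general}

\begin{proof}[Proof of Theorems~\ref{thm:lattice} and \ref{thm:main}]
Given $\phi$, there are smooth and uniformly elliptic $\phi_h\ge\phi$ that converge to $\phi$ uniformly on $\mathbb S^2$. They are obtained by smoothing $\phi$ as in \cite[Section 3.4]{Sch14} and adding a small multiple of the Euclidean norm. Condition \eqref{eq:adm} remains true for $\phi_h$. Thus $P^{\phi_h}(E)\ge I_{m,a}(|E|)$ for every set $E$ of finite perimeter, and we let $h\to\infty$.

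It remains to treat $K=O_\lambda$ in $\T^3$. Here $\phi(\xi)=\frac12\max_i\lambda_i|\xi_i|$, so $A_1=\lambda_1$, and $A_3=\lambda_1\lambda_2\lambda_3$. Let $e\in\Z^3$ have nonzero $i$-th coordinate. Projecting the rhombus $K\cap\{x_i=0\}$ gives
\[
2|e|\,\Ha^2(K_e)\ge\prod_{j\ne i}\lambda_j\ge\lambda_1\lambda_2,
\]
with equality for $e=e_3$. So $A_2=\lambda_1\lambda_2$. Finally,
\[
\pi(rO_\lambda)=\Bigl\{x:\sum_i2\operatorname{dist}(x_i,\Z)/\lambda_i\le r\Bigr\}
\]
has volume $F_\lambda(r)$. Its perimeter is at most $F_\lambda'(r)$ by the first inequality in \eqref{eq:coarea}. Hence it attains equality in \eqref{eq:main}.
\end{proof}

\section{The droplet and lamellar phases}\label{sec:phases}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Let $\lambda=\lambda(K)$, $a_i=1/\lambda_i$ and $m=\lambda_1\lambda_2\lambda_3=A_3$. A convex minorant touches the data at each of its corners, so
\begin{equation}\label{eq:corners}
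a_1>a_2\ \Longrightarrow\ A_1=ma_2a_3,\qquad\quad a_2>a_3\ \Longrightarrow\ A_2=ma_3.
\end{equation}

(i) For $r\le a_3$ we have $F_\lambda(r)=|K|r^3$. So $I_\lambda(M)=3|K|^{1/3}M^{2/3}$ for $M\le\alpha(K)$. By Theorem~\ref{thm:main}, all the inequalities for $E_r$ in Lemma~\ref{lem:upper} are then equalities. Thus $E_r$ is a minimizer and $|E_r|=|rK|$. The set $E_r^*$ is a minimizer of volume $1-M$.

(ii) The condition $\beta(K)\le\frac12$ means $a_1\ge a_2+a_3$, and then $A_1=ma_2a_3$ by \eqref{eq:corners}. For $a_2+a_3\le r\le a_1$ we have $F_\lambda(r)=\lambda_1\bigl(r-\frac12(a_2+a_3)\bigr)$, which runs through $[\beta(K),1-\beta(K)]$. On this interval $I_\lambda=A_1$, the perimeter of the lamellae in question.

(iii) The upper bound is Lemma~\ref{lem:upper}. For the lower bound choose $b\in(0,a_1]$ such that the sides $b_i\coloneqq\min\{b,a_i\}$ satisfy $mb_1b_2b_3=2M$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:model}(i),(iv),
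\[
I_K(M)\ge I_{m,(b_1,b_2,b_3)}(M)\ge\tfrac34mb_2b_3.
\]
In view of \eqref{eq:corners}, the last quantity equals
\[
\begin{cases}
\frac12\sqrt[3]3\,\bigl(\frac92A_3\bigr)^{1/3}M^{2/3}&\text{if }b\le a_3,\\[2pt]
\frac34(2A_2M)^{1/2}&\text{if }a_3<b\le a_2,\\[2pt]
\frac34A_1&\text{if }a_2<b\le a_1.
\end{cases}
\]
In each case it is at least $\frac12\sqrt[3]3\,C_K(M)$.

Now let $\phi$ be smooth and uniformly elliptic, and let $E$ be a minimizer whose volume $M$ is interior to one of the two ranges. The function $J$ of Lemma~\ref{lem:parallel} touches $I_K=I_\lambda$ from above at $M$.

If $M<\alpha(K)$, comparing second derivatives by \eqref{eq:modelode} gives $\chi(E)\ge1$. So $\partial E$ is a sphere, and $E$ or $E^*$ lifts to $\R^3$. Since $\alpha(K)\le\frac16$, inequality \eqref{eq:wulff} excludes $E^*$, and its equality case shows that $E$ is a droplet. Volumes above $1-\alpha(K)$ follow by symmetry.

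If $\beta(K)<M<1-\beta(K)$, then $J'(M)=0$ and $\chi(E)\ge0$. By Lemma~\ref{lem:parallel}(ii), $E$ is a union of lamellae. As $P^\phi(E)=A_1$, there is only one, and its normal realizes $A_1$.

Finally let $K=O_\lambda$, so that $\lambda(K)=\lambda$ and $I_K=I_\lambda$. For $M>\alpha(K)$, Lemma~\ref{lem:model}(i) gives $I_\lambda(M)<I^{(0)}(M)$. Lemma~\ref{lem:model}(ii) gives $I_\lambda(M)<(2A_2M)^{1/2}$ for all $M$, and $I_\lambda(M)<A_1$ outside the range in (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Let $L\subset\R^k$ be a symmetric convex body of lattice width $w$ with respect to $\Z^k$, where $k\in\{2,3\}$. The interior of $\frac w2L^\circ$ contains no nonzero lattice point, so Minkowski's first theorem gives $|L^\circ|\le(4/w)^k$. Mahler's inequality $|L|\,|L^\circ|\ge4^k/k!$ is proved in \cite{Mah38} for $k=2$ and in \cite{IS20} for $k=3$. Hence $k!\,|L|\ge w^k$.

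Taking $L=K$ gives $A_3\ge A_1^3$. Next let $L$ be the image of $K$ in $\R^3/\R e$, for $e$ primitive, with the image of $\Z^3$ identified with $\Z^2$. Then $|L|=|e|\,\Ha^2(K_e)$ and $L$ has lattice width at least $A_1$. This gives $A_2\ge A_1^2$.

So Theorem~\ref{thm:main} applies with $\lambda=(A_1,A_1,A_1)$, for which $I_\lambda=A_1I_{(1,1,1)}$. By Lemma~\ref{lem:model}(iv), $I_{(1,1,1)}(\frac12)=\frac34$. The lower bounds are attained by $O_{(2,2,2)}$, whose surface tension is $\max_i|\xi_i|$. The upper bound is attained by $O_{(1,2,2)}$.
\end{proof}

\section{On the intermediate phases}\label{sec:genus}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Put $a_i=1/\lambda_i$ and $m=\lambda_1\lambda_2\lambda_3$. Since $K\supset O_\lambda$, condition \eqref{eq:hyp} holds. Since $K\subset(1+\delta)O_\lambda$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:pinch}
I_\lambda\le I_K\le(1+\delta)I_\lambda.
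\end{equation}

(i) For $M\in\mathcal J$ we have $F_\lambda^{-1}(M)>a_{4-g}$. Replace first $a_{4-g}$, and then the larger sides, by $\infty$. Lemma~\ref{lem:model}(i) gives $I_\lambda(M)<I^{(g-1)}(M)$. Together with Lemma~\ref{lem:model}(ii), this shows that
\[
I_\lambda(M)<\min\bigl\{I^{(g-1)}(M),\ (2\lambda_1\lambda_2M)^{1/2},\ \lambda_1\bigr\}\qquad\text{on }\mathcal J.
\]
Both sides are continuous and $\mathcal J$ is compact. By \eqref{eq:pinch}, the same strict inequality holds for $I_K$ if $\delta$ is small. It implies $I_K<C_K$ on $\mathcal J$. It also excludes minimizers with disconnected boundary, by \eqref{eq:flat}, and minimizers of rank at most $g-1$, by \eqref{eq:rank}.

(ii) Let $M_0$ be the midpoint of $\mathcal J$, let $\eta\coloneqq m/(8\lambda_1)$, and consider
\[
\Phi(M)\coloneqq\tfrac12\bigl(I_K(M)^2-I_\lambda(M)^2\bigr)+\eta(M-M_0)^2.
\]
By \eqref{eq:pinch}, $\Phi(M_0)=O(\delta)$, while $\Phi\ge\frac14\eta|\mathcal J|^2$ at the endpoints of $\mathcal J$. Hence for small $\delta<\frac14$ the minimum of $\Phi$ on $\mathcal J$ is attained at an interior point $M$.

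Let $E$ be any minimizer of volume $M$, with $J$ as in Lemma~\ref{lem:parallel}. Replacing $I_K$ by $J$ in $\Phi$ produces a smooth function with a local minimum at $M$. By \eqref{eq:values}, $F_\lambda'''=(1-g)m$ on $F_\lambda^{-1}(\mathcal J)$. Therefore
\[
\frac{A_3\,\chi(E)}{I_K(M)}\ge\frac{(1-g)m}{I_\lambda(M)}-2\eta.
\]
Using $m\le A_3$, \eqref{eq:pinch} and $I_K\le2\lambda_1$, we obtain
\[
\chi(E)\ge(1-g)(1+\delta)-\tfrac12>-g.
\]
So the genus of $\partial E$ is at most $g$. By (i) and Lemma~\ref{lem:lift}, the genus and the rank both equal $g$.
\end{proof}

\section{Additional remarks and examples}\label{sec:rem}

\begin{rem}
Triply periodic minimizers occur for an explicit set of surface tensions. Let $\phi$ be smooth and uniformly elliptic, with
\[
\max_i|\xi_i|\le\phi(\xi)\le\tfrac87\max_i|\xi_i|.
\]
Then every minimizer of volume $\frac12$ has connected boundary of rank three. Indeed, take $\lambda=(2,2,2)$. Then $I_K(\frac12)\le\frac87\cdot\frac32=\frac{12}7$, whereas $A_1\ge2$. By \eqref{eq:spline}, $I^{(2)}(\frac12)=2-s^2$, where $s\in(0,1)$ solves $s-s^3/6=\frac12$. Since $s<0.53$, we have $I^{(2)}(\frac12)>\frac{12}7$, and the claim follows from \eqref{eq:flat} and \eqref{eq:rank}.
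\end{rem}

\begin{rem}\label{rem:ball}
The Euclidean unit ball and the octahedron $O_{(2,\pi,4)}$ have the same invariants $(A_1,A_2,A_3)=(2,2\pi,8\pi)$. At half volume the profile of the ball equals $2$ \cite{Had72}, while that of the octahedron is smaller, by Lemma~\ref{lem:model}(iv). According to \cite{OAI26,DLL26}, the profile of the ball equals $C_K$ on $(0,\frac12]$. For these values of the invariants, both bounds $I_\lambda\le I_K\le C_K$ are thus attained at every such volume.
\end{rem}

\begin{rem}\label{rem:dim}
Theorem~\ref{thm:main} can be formulated in $\T^n$, with $A_k$ equal to $k!$ times the least volume of a $k$-dimensional lattice projection of $K$, normalized by the projected lattice. For $n=2$ and the canonical $\lambda$, the model profile is
\[
\min\bigl\{2\sqrt{|K|M},\ A_1,\ 2\sqrt{|K|(1-M)}\bigr\},
\]
which is the exact profile found in \cite{BF26}. We do not know whether the inequality holds for $n\ge4$. Our proof uses that the third derivative of the volume of parallel sets is a topological quantity, and in higher dimension this is true only of the $n$-th derivative.
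\end{rem}

\end{document}
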